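\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FVR}{\mathrm{FVR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Flexible-Voter Representation for All Thresholds at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flexible-voter representation (FVR) limits the fraction of voters who approve at least an $s$-fraction of the candidates but fewer than $t$ members of the elected committee. Halpern, Procaccia, and Suksompong determined the optimal limit and showed that, once $t$ is fixed, one rule attains it for every $s$. We remove the need to fix $t$. Every election with $n$ voters has a committee of size $k$ that is within a factor $O(\min\{\log k,\log\log n\})$ of the optimal limit for all $s$ and all $t$ simultaneously, and such a committee can be found in expected polynomial time. If at most half of the candidates are elected, the factor is an absolute constant for flexibilities up to $1/(2\sqrt k)$. Some loss is unavoidable: no rule is exactly optimal for two different values of $t$, at any flexibility.
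\end{abstract}

\section{Introduction}

Moulin's proportional veto principle \cite{Mou81} lets groups of voters block outcomes that they dislike. Halpern, Procaccia, and Suksompong \cite{HPS25} adapted it to approval ballots under the name \emph{flexible-voter representation (FVR)}. A voter is \emph{$s$-flexible} if she approves at least an $s$-fraction of the $m$ candidates. When a committee of size $k$ is elected, FVR asks that few voters be $s$-flexible and yet approve fewer than $t$ of its members.

The best possible guarantee for a given pair $(s,t)$ is a hypergeometric tail. It is the probability that a uniformly random committee contains fewer than $t$ of $\lceil sm\rceil$ given candidates, and for $k=1$ it is essentially $1-s$. The central result of \cite{HPS25} is that different values of $s$ do not compete: one rule is optimal for all of them, both for a single winner and for committees with a fixed $t$ (Theorems 2.5, 3.3, and 3.4 there).

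The restriction to a fixed $t$ is a real one. A voter who approves a tenth of the candidates and a voter who approves nine tenths of them expect very different numbers of representatives, and no single $t$ suits both. Moreover, exact optimality for $t=k$ is incompatible with exact optimality for any $t\le k/2$ at $s=1/2$ \cite[Theorem 3.5]{HPS25}. Adding up the scores used in that paper over all $t$ gives a committee within a factor $k$ of every optimal guarantee. To our knowledge, no better factor was known.

\subsection{Overview of Results}

In Section~\ref{sec:exact}, we settle when exact optimality is possible. For every $s$ and every two distinct values of $t$, no rule is optimal for both. We also show that a rule serving all thresholds must lose a factor of at least $3/2-o(1)$.

In Section~\ref{sec:approx}, we prove our main theorem, which reduces the factor $k$ to
\[
O\bigl(\log(2+\min\{k,\log n\})\bigr),
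\]
where $n$ is the number of voters. The bound holds for all $m$, $s$, and $t$, with no assumption on the ballots. It is multiplicative, so it remains meaningful when the optimal guarantee is exponentially small. The same committee is within an \emph{absolute constant} of a binomial version of the guarantee. This yields a constant factor, and hence the optimal order, when $k\le m/2$ and $\lceil sm\rceil\le m/(2\sqrt k)$. We do not determine whether a constant factor is possible for all $s$.

\subsection{Additional Discussion}

Veto proportionality for committees has also been studied with ranked ballots \cite{AGL26} and with explicit downvotes \cite{KPPS25}. Those axioms concern groups that agree on particular candidates, whereas FVR requires no agreement.

Our proof is related to maximal inequalities in high dimension \cite{SS83,HKS14}. If all ballots have size $m-k$, their complements are committees. The ratio between the fraction of dissatisfied voters and the optimal guarantee is then the average of the ballot density over a ball in the Johnson graph, and we must control all radii at once. The closest work that we know is by Spector and Stockdale \cite{SS26}. In $\mathbb R^d$, they prove weak-type $(1,1)$ bounds of $O(\log d)$ for the heat semigroup and $O(\sqrt d\log d)$ for balls. Our logarithm arises as theirs does, from resolvent estimates summed over dyadic scales. We avoid the square-root loss by working directly with the voters' counts, and we must also handle ballots of different sizes together.

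We use three other classical ideas: energy estimates for equations with $L^1$ data \cite{BG89}, the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}, and the positive correlation of increasing events \cite{Har60}. The forms that we need are proved below.

\section{Exact Optimality}\label{sec:exact}

\subsection{Preliminaries}

An instance has $n$ voters with approval sets $A_i\subseteq M$, where $|M|=m$. A \emph{committee} is a subset of $M$ of size $k$, with $1\le k<m$. For a rule $R$, $s\in(0,1)$, and $1\le t\le k$, let $\FVR(R,s,t,m)$ be the supremum, over instances with $m$ candidates, of the fraction of voters who are $s$-flexible and approve fewer than $t$ of the winners. We use the integer parameters $\ell=\lceil sm\rceil$ and $j=t-1$, so that the fraction in question is
\[
D_{\ell,j}(W):=\tfrac1n\bigl|\{i: |A_i|\ge\ell,\ |A_i\cap W|\le j\}\bigr|.
\]
Unless stated otherwise, $\Pr$ and $\E$ refer to a uniformly random committee $W$. For a set $A$ of size $\ell$, define
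\[
h_\ell(j):=\Pr[|A\cap W|=j],\qquad H_\ell(j):=\Pr[|A\cap W|\le j],\qquad B_\ell(j):=\Pr[\mathrm{Bin}(\ell,k/m)\le j].
\]
Every rule satisfies $\FVR(R,s,t,m)\ge H_\ell(j)$ \cite[Theorem 3.1]{HPS25}. A rule is \emph{FVR-optimal for $(s,t)$} if equality holds for all $m$. We call it \emph{$\alpha$-approximate} if $\FVR(R,s,t,m)\le\alpha H_\ell(j)$ for all $s$, $t$, and $m$.

Let $\mu_\ell:=k\ell/m$ and $\sigma_\ell^2:=\mu_\ell(1-\ell/m)(1-k/m)$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM82}, and such a sum has a median between the floor and the ceiling of its mean \cite{JS68}. Hence
\begin{equation}\label{eq:median}
H_\ell(j)\ge\tfrac12\quad\text{and}\quad B_\ell(j)\ge\tfrac12\qquad\text{whenever } j\ge\mu_\ell .
\end{equation}

Write $W'\sim W$ if $W'$ arises from $W$ by swapping one member for one nonmember, and define
\[
Lf(W):=\frac1m\sum_{W'\sim W}\bigl(f(W)-f(W')\bigr),\qquad
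\En(f):=\E[fLf]=\frac1{2m}\E\sum_{W'\sim W}\bigl(f(W)-f(W')\bigr)^2 .
\]
The matrix $L$ is symmetric and positive semidefinite, and $(1+aL)^{-1}$ is doubly stochastic for $a\ge0$.

A voter who approves $\ell$ candidates and $j$ winners has \emph{shortfall} $y=\mu_\ell-j$. This shortfall is \emph{feasible} if $h_\ell(j)>0$. It is lowered by $m\,b_\ell(y)$ swaps and raised by $m\,d_\ell(y)$ swaps, where
\[
b_\ell(y):=(\ell-j)(k-j)/m,\qquad d_\ell(y):=j(m-k-\ell+j)/m .
\]
We view $b_\ell$ and $d_\ell$ as polynomials in $y$. Direct calculation gives
\begin{equation}\label{eq:rates}
b_\ell(y)-d_\ell(y)=y,\qquad b_\ell(y)=\sigma_\ell^2+b_\ell'(0)y+y^2/m,\qquad h_\ell(j)d_\ell(y)=h_\ell(j-1)b_\ell(y+1).
\end{equation}
The linear function $b_\ell'(y)=(\ell+k-2j)/m$ lies in $[0,1]$ at feasible points, and therefore also between them, in particular at $0$. For feasible $y$ we have
\begin{equation}\label{eq:ratebounds}
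0\le b_\ell(y+1)\le b_\ell(y)+2,\quad 0\le d_\ell(y-1)\le d_\ell(y)+2,\quad
\sigma_\ell^2\le b_\ell(y)\le\sigma_\ell^2+y\ \text{ if }y\ge0.
\end{equation}
Finally, writing $\sigma_\ell^2$ and $b'_\ell(0)$ as functions of $\mu_\ell$ shows that
\begin{equation}\label{eq:lip}
|\sigma_\ell^2-\sigma_{\ell'}^2|\le|\mu_\ell-\mu_{\ell'}|,\qquad |b_\ell(y)-b_{\ell'}(y)|\le2|\mu_\ell-\mu_{\ell'}|\quad(0\le y\le k).
\end{equation}

\subsection{Lower Bounds}

We first show that the conflict between values of $t$ is universal.

\begin{theorem}\label{thm:impossible}
For every $s\in(0,1)$ and all distinct $t,t'\in\{1,\dots,k\}$, no rule is FVR-optimal for both $(s,t)$ and $(s,t')$.
\end{theorem}

\begin{proof}
Take $m$ large enough that $k\le\ell\le m-k$, and let $j=t-1$ and $j'=t'-1$. Let $\tilde L$ be the analog of $L$ on ballots $A$ of size $\ell$. For each committee $W$, it acts on functions of $|A\cap W|\in\{0,\dots,k\}$ through the same irreducible tridiagonal matrix, with rates $b_\ell$ and $d_\ell$. This matrix is self-adjoint with respect to $h_\ell$. It therefore has distinct eigenvalues $\theta_p$ and orthonormal eigenfunctions $\psi_p$.

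Expand the indicators of $\{0,\dots,j\}$ and $\{0,\dots,j'\}$ as $\sum_p a_p\psi_p$ and $\sum_p a_p'\psi_p$. No swap changes both indicators, so $\sum_p\theta_pa_pa_p'=0$. By \eqref{eq:rates}, the shortfall is an eigenfunction with eigenvalue $1$, and it is positively correlated with both indicators. Hence some $p$ satisfies $\theta_p>0$ and $a_pa_p'<0$.

For each $W$, the function $\psi^W(A):=\psi_p(|A\cap W|)$ is a nonzero vector in the $\theta_p$-eigenspace of $\tilde L$. Choose $\Psi$ in this eigenspace that is orthogonal to none of these finitely many vectors. For small $\delta>0$, the function $1+\delta\Psi$ is a probability density with respect to the uniform distribution on ballots. Since distinct eigenspaces are orthogonal, an electorate with this density has
\[
D_{\ell,j}(W)=H_\ell(j)+\delta a_p\langle\Psi,\psi^W\rangle,\qquad
D_{\ell,j'}(W)=H_\ell(j')+\delta a'_p\langle\Psi,\psi^W\rangle .
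\]
Thus every committee strictly violates one of the two guarantees. The same holds for a sufficiently close rational distribution, which is a finite instance.
\end{proof}

The two-party instance of \cite[Theorem 3.5]{HPS25} also yields a quantitative bound.

\begin{proposition}\label{prop:lower}
Every $\alpha$-approximate rule has $\alpha\ge 3/2-O(k^{-1/2})$.
\end{proposition}

\begin{proof}
Let $m=2k$ and take two voters with complementary ballots of size $k$. They approve $j$ and $k-j$ winners for some $j\le k/2$. Then $\alpha H_k(j)\ge1/2$ and $\alpha H_k(k-j)\ge1$; if $j=0$, the latter is just $\alpha\ge1$. By symmetry, $H_k(j)+H_k(k-j)=1+h_k(j)=1+O(k^{-1/2})$. Adding the two inequalities gives the claim.
\end{proof}

\section{Approximate Optimality}\label{sec:approx}

We now state our main result. Let $\Lambda:=\lceil\log_2(2+\min\{k,\log_2n\})\rceil$.

\begin{theorem}\label{thm:main}
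There is an absolute constant $C$ such that, in every instance, at least half of all committees $W$ satisfy
\[
D_{\ell,j}(W)\le C\cdot\min\{\Lambda\, H_\ell(j),\ B_\ell(j)\}\qquad\text{for all }\ell\text{ and }j.
\]
\end{theorem}

\begin{corollary}\label{cor:rule}
For every $k$, there is an $O(\log(k+1))$-approximate rule $R$. The same rule satisfies $\FVR(R,s,t,m)\le2C\,H_\ell(t-1)$ for all $t$ whenever $k\ell^2\le(m-k)(m-\ell)$, and in particular whenever $k\le m/2$ and $\ell\le m/(2\sqrt k)$. A committee with these guarantees can be found, without error, in expected polynomial time.
\end{corollary}

The corollary is derived in Appendix~\ref{app}, which also contains the two computational proofs omitted from this section.

To prove the theorem, we split the voters into classes of similar flexibility. For each class, we build a score $V(r,W)$ whose real parameter $r$ takes the place of $t$. Each $V(r,\cdot)$ has small mean, and the task is to bound the maximum over $r$. We do so by showing that $\log(1+V)$ nearly solves a heat equation on the set of committees.

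The construction has a parameter $\eps\in(0,1)$, which is fixed as an absolute constant in Lemma~\ref{lem:energy}. The symbol $C_0$ denotes absolute constants that do not depend on $\eps$ and may change between occurrences. Constants hidden in $\lesssim$, $\asymp$, and $O(\cdot)$ may depend on $\eps$, but on nothing else.

\subsection{Classes of Voters}

Set $\ell_1=0$. Given $\ell_q$, let $\tau_q:=(1+\sigma_{\ell_q}^2)^{1/2}$, and let $\ell_{q+1}$ be the least integer with $\mu_{\ell_{q+1}}\ge\mu_{\ell_q}+4\tau_q$; we stop once this exceeds $m$. \emph{Class $q$} consists of the ballot sizes in $[\ell_q,\ell_{q+1})$. When a class is fixed, we write $\tau=\tau_q$, let $G$ be the set of voters whose ballot size is in the class, and let $D^G_{\ell,j}$ be their contribution to $D_{\ell,j}$. By \eqref{eq:lip}, every $\ell$ in the class satisfies
\begin{equation}\label{eq:class}
\sigma_\ell^2\le5\tau^2,\qquad 1+\sigma_\ell^2\gtrsim\tau^2,\qquad |b_\ell(y)-b_{\ell_q}(y)|\le8\tau\quad(0\le y\le k).
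\end{equation}
Define
\[
\omega(y):=\sqrt{\tau^4+y^2},\qquad \phi(y):=\omega(y)-\tau^2,\qquad \Delta(y):=\frac{\tau^2+y}{\tau+y}\quad(\text{the last for }y\ge0).
\]
Note that $\phi'(y)=y/\omega(y)$. For $y\ge0$, the function $\Delta$ is nonincreasing, $\phi(y)\le y$, and $\phi(y)\asymp y^2/(\tau^2+y)$.

\begin{lemma}\label{lem:hyper}
Let $\ell$ be in class $q$, and suppose that $y=\mu_\ell-j\ge0$.
\begin{enumerate}
\item[(a)] If $\ell'\ge\ell$, $j'\le j$, and $y'=\mu_{\ell'}-j'$, then $h_{\ell'}(j')\le2h_\ell(j)\,e^{-(\phi(y')-\phi(y))/6}$.
\item[(b)] $\Delta(y)h_\ell(j)\lesssim H_\ell(j)\le e^{1-\phi(y)/6}$.
\item[(c)] If $\ell=\ell_q$ and $\ell_{q+1}\le m$, then $H_{\ell_{q+1}}(j)\le H_{\ell_q}(j)/2$.
\end{enumerate}
\end{lemma}

Call $(\ell,j)$ \emph{relevant} to a class if $\ell$ is in the class and $0\le j<\mu_\ell$. The voters of a later class $q'$ contribute the same amount to $D_{\ell,j}$ as to $D_{\ell_{q'},j}$. Since $H_\ell(j)$ is nonincreasing in $\ell$, part (c) and a geometric sum give
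\begin{equation}\label{eq:reduce}
\begin{gathered}
\text{if } D^G_{\ell,j}(W)\le\alpha H_\ell(j)\text{ for all classes and all their relevant pairs,}\\
\text{then } D_{\ell,j}(W)\le3\alpha H_\ell(j)\text{ whenever } j<\mu_\ell.
\end{gathered}
\end{equation}
Pairs with $j\ge\mu_\ell$ are covered by \eqref{eq:median}, so we may treat each class separately.

\subsection{A Smoothed Score}

Fix a class and a number $\lambda>0$, and put $\gamma:=|G|/(\lambda n)$. As in \cite{HPS25}, we charge a committee for a dissatisfied voter in inverse proportion to the probability of her situation. We then spread this charge over the parameter $r$, using the kernel
\[
g(x):=g_1(\eps x),\qquad g_1(x):=\Bigl(\frac{\sin x}{x}\Bigr)^6+\Bigl(\frac{\sin(x+1)}{x+1}\Bigr)^6 .
\]
The function $g_1$ is within absolute constant factors of $(1+|x|)^{-6}$. Its Fourier transform is supported in $[-6,6]$, so $g_1=\chi*g_1$ for a Schwartz function $\chi$. Differentiating this identity gives $|g^{(p)}|\le C_0\eps^pg$ for $p\le3$. It also gives, for any finite linear combination $\Phi$ of translates of $g$,
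\begin{equation}\label{eq:bernstein}
\sup_{|a|\le1}|\Phi^{(p+1)}(r+a)|\le C_0\eps^p\int_{\mathbb R}\frac{\eps\,|\Phi'(r-x)|}{(1+\eps|x|)^{9}}\,dx\qquad(p=0,1).
\end{equation}
Next, define
\[
\pi(y):=\begin{cases}0& y\le-\tau,\\ (y+\tau)/(2\tau^2)&|y|\le\tau,\\ 1/y& y\ge\tau,\end{cases}
\qquad \rho(r):=\frac1\eps+|r|\,\frac{|r|+2\tau^2}{|r|+\tau^2},\qquad \kappa:=\frac1\rho .
\]
Then $|\rho'|\le2$, so $|\kappa'|\le2\eps\kappa$ and $\rho(r+x)\le(1+2\eps|x|)\rho(r)$. Also, $\rho(\phi(y))=1/\eps+y^2/\omega(y)$.

Let $Y_i(W)$ be the shortfall of voter $i$. For $i\in G$ and each shortfall $y$ feasible for her, set
\[
v_{i,y}(W):=\frac{\mathbb I[Y_i(W)=y]}{\lambda n\Pr[Y_i=y]},\qquad
V(r,W):=\rho(r)\sum_{i,y}\pi(y)\,g(r-\phi(y))\,v_{i,y}(W).
\]
Write $c_y:=\pi(y)\rho(\phi(y))$ and $\br x:=1+|x|$. We have $c_y\asymp1/\Delta(y)$ for $y\ge0$. With $x=r-\phi(y)$, the coefficients of $V$ satisfy
\begin{equation}\label{eq:kernel}
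c_y\br x^{-7}\lesssim\rho(r)\pi(y)g(x)\lesssim c_y\br x^{-5}.
\end{equation}

A single value of the score controls each guarantee.

\begin{lemma}\label{lem:dominate}
If $(\ell,j)$ is relevant and $|r-\phi(\mu_\ell-j)|\le1$, then $D^G_{\ell,j}(W)\lesssim\lambda H_\ell(j)V(r,W)$ for all $W$.
\end{lemma}

\begin{proof}
Let $y=\mu_\ell-j$. A voter counted by $D^G_{\ell,j}(W)$ has some shortfall $y'\ge y$. Put $a=\phi(y')-\phi(y)\ge0$. By \eqref{eq:kernel} and Lemma~\ref{lem:hyper}(a,b), her contribution to $\lambda nV(r,W)$ is at least a constant times
\[
\frac{\br a^{-7}e^{a/6}}{\Delta(y')h_\ell(j)}\gtrsim\frac1{\Delta(y)h_\ell(j)}\gtrsim\frac1{H_\ell(j)}.\qedhere
\]
\end{proof}

\subsection{An Energy Estimate}

Let $U:=1+V$ and $u:=\ln U$. For functions of $(r,W)$, primes denote derivatives in $r$, and $\|f\|_p^p:=\int_{\mathbb R}\E|f|^p\,dr$. The bounds on $g$ and $\rho$ give
\begin{equation}\label{eq:slow}
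|u'|\le C_0\eps,\qquad U(r-x,W)\le C_0(1+\eps|x|)^7\,U(r,W).
\end{equation}
The weights $\pi$ and $\rho$ were chosen so that $V$ nearly satisfies $V'=\kappa LV$, in the following sense.

\begin{lemma}\label{lem:equation}
We have $\E V(r,\cdot)\lesssim\gamma$ for all $r$. Moreover,
\begin{equation}\label{eq:pde}
\kappa LV=V'+F'+S,
\end{equation}
where $\|S\|_1\lesssim\gamma$ and
\[
\|F/U\|_2\le C_0\|u'\|_2+O(\sqrt\gamma),\qquad \|F'/U\|_2\le C_0\eps\|u'\|_2+O(\sqrt\gamma).
\]
The functions $V$ and $F$ are Lipschitz in $r$ and smooth for $r\ne0$. For a fixed instance, they and their first derivatives decay at least as fast as $|r|^{-5}$.
\end{lemma}

The bounds on $F$ involve $\|u'\|_2$, which we do not yet control. The symmetry of $L$ and the factor $\eps$ allow us to close the estimate.

\begin{lemma}\label{lem:energy}
If $\eps$ is a sufficiently small absolute constant, then $u'=\kappa Lu+f'+\nu$, where $f=-F/U$ and
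\[
\|u'\|_2^2+\|f\|_2^2+\|f'\|_2^2+\|\nu\|_1+\int_{\mathbb R}\kappa\,\En(u)\,dr\lesssim\gamma .
\]
\end{lemma}

\begin{proof}
For a function of adjacent committees, write $[\,\cdot\,]:=\frac1m\E\sum_{W'\sim W}(\cdot)$. This average is unchanged when $W$ and $W'$ are exchanged. Let $\zeta:=u(r,W)-u(r,W')$, so that $LV/U=\frac1m\sum_{W'\sim W}(1-e^{-\zeta})$. By symmetry,
\[
I(r):=-\E\,\frac{LV}U=[\cosh\zeta-1]\ge\En(u).
\]
Using symmetry again, and then \eqref{eq:slow},
\begin{equation}\label{eq:second}
\E\,\frac{u'LV}{U}=[u'\sinh\zeta]-[u'(\cosh\zeta-1)]\le\tfrac12I'+C_0\eps I .
\end{equation}

Put $X:=\|u'\|_2$ and $Z:=\int\kappa I\,dr$. Both are finite, and the decay in Lemma~\ref{lem:equation} removes all boundary terms below. Divide \eqref{eq:pde} by $U$, take expectations, and integrate. Since $\int u'\,dr=0$ and $\int F'/U\,dr=\int u'F/U\,dr$, we get
\[
Z\le X\|F/U\|_2+\|S\|_1\le C_0X^2+O(X\sqrt\gamma+\gamma).
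\]
Next, multiply \eqref{eq:pde} by $u'/U$ and integrate in the same way. By \eqref{eq:second} and $\int\kappa I'=-\int\kappa'I\le2\eps Z$,
\[
X^2\le C_0\eps Z+X\|F'/U\|_2+C_0\eps\|S\|_1\le C_0\eps(Z+X^2)+O(X\sqrt\gamma+\gamma).
\]
Together these give $X^2\le C_0\eps X^2+O(X\sqrt\gamma+\gamma)$. We now fix $\eps$ so that this last $C_0\eps$ is at most $1/2$. Then $X^2\lesssim\gamma$ and $Z\lesssim\gamma$. The bounds on $f$ and on $f'=-F'/U-u'f$ follow.

Finally, \eqref{eq:pde} gives the stated equation with
\[
\nu=-\frac\kappa m\sum_{W'\sim W}(e^{-\zeta}-1+\zeta)+u'f-\frac SU .
\]
Each summand $e^{-\zeta}-1+\zeta$ is nonnegative, so the first term has $L^1$ norm exactly $Z$. Hence $\|\nu\|_1\le Z+X\|f\|_2+\|S\|_1\lesssim\gamma$.
\end{proof}

\subsection{The Logarithmic Bound}

\begin{lemma}\label{lem:static}
For every $K\ge2$, we have $\Pr[\max_{0\le r\le K}V(r,W)\ge1]\lesssim\gamma\log K$.
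\end{lemma}

\begin{proof}
The intervals $[T-1,2T-1]$, with $T\in\{1,2,4,\dots\}$ and $T\le K+1$, cover $[0,K]$. Fix $T$, and let $J:=[T-1,3T-1]$, on which $\kappa\asymp1/T$. Write $|\cdot|_J$ for the $L^2(J)$ norm with $W$ fixed. For $r\in[T-1,2T-1]$, let $\bar u_a(r)$ be the average of $u$ over $[r,r+a]$. Then
\[
u=\bar u_T+(u-\bar u_1)-\sum_a(\bar u_{2a}-\bar u_a),
\]
where $a$ ranges over the powers of two with $1\le a<T$. The first two terms are at most $\frac1T\int_Ju$ and $|u'|_J$, respectively.

The difference $\bar u_{2a}(r)-\bar u_a(r)$ is the integral of $u'$ against the tent function on $[r,r+2a]$ of height $1/2$. Let $P_a:=(1+aL/T)^{-1}$ and $z_a:=u-P_au=(a/T)LP_au$. By Lemma~\ref{lem:energy},
\[
u'=(z_a+P_af)'+\frac{\kappa T}a z_a+P_a\nu .
\]
Integrating the first term by parts and applying Cauchy--Schwarz, we obtain
\[
|\bar u_{2a}(r)-\bar u_a(r)|\lesssim a^{-1/2}\bigl(|z_a|_J+|P_af|_J\bigr)+\int_JP_a|\nu| .
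\]
Thus $\max_{r\in[T-1,2T-1]}u\lesssim Z_1+Z_2$, where
\[
Z_1:=\frac1T\int_Ju+\sum_a\int_JP_a|\nu|,\qquad Z_2:=|u'|_J+\sum_aa^{-1/2}\bigl(|z_a|_J+|P_af|_J\bigr).
\]

Since $u\le V$ and $P_a$ is doubly stochastic, $\E Z_1\lesssim\gamma+\log K\int_J\E|\nu|$. For each eigenvalue $\theta$ of $L$,
\[
\sum_a\frac1a\Bigl(\frac{a\theta/T}{1+a\theta/T}\Bigr)^2=\frac\theta T\sum_a\frac{a\theta/T}{(1+a\theta/T)^2}\lesssim\frac\theta T ,
\]
so $\sum_aa^{-1}\E|z_a|_J^2\lesssim\int_J\kappa\En(u)$. We apply Cauchy--Schwarz to the $O(\log K)$ terms involving $z_a$, and the triangle inequality in $L^2$ to those involving $f$. This gives
\[
\E Z_2^2\lesssim\int_J\E\bigl((u')^2+f^2\bigr)+\log K\int_J\kappa\En(u).
\]
By Markov's inequality, $u$ reaches $\ln2$ on $[T-1,2T-1]$ with probability $O(\E Z_1+\E Z_2^2)$. There are $O(\log K)$ values of $T$, and the intervals $J$ have bounded overlap. Summing over $T$ and using Lemma~\ref{lem:energy} completes the proof.
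\end{proof}

\begin{proposition}\label{prop:log}
With probability at least $3/4$, we have $D_{\ell,j}(W)\lesssim\Lambda H_\ell(j)$ for all $\ell$ and $j$.
\end{proposition}

\begin{proof}
Let $K:=2+\min\{k,6\ln(8en)\}$, so that $\log K\lesssim\Lambda$. The values of $\gamma$ for the different classes sum to $1/\lambda$. Taking $\lambda$ to be a large constant times $\Lambda$, Lemma~\ref{lem:static} shows that, with probability at least $7/8$, every class has $V<1$ on $[0,K]$. Lemma~\ref{lem:dominate} then gives $D^G_{\ell,j}\lesssim\Lambda H_\ell(j)$ for all relevant pairs with $\phi(\mu_\ell-j)\le K$.

A voter counted by any other relevant pair has $Y_i>0$ and $\phi(Y_i)>K$. This is impossible if $K\ge k$. Otherwise, it has probability at most $1/(8n)$ for each voter, by Lemma~\ref{lem:hyper}(b). So with probability at least $7/8$, all remaining relevant pairs have $D^G_{\ell,j}=0$. Now apply \eqref{eq:reduce} and \eqref{eq:median}.
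\end{proof}

\subsection{The Binomial Bound}

The logarithm disappears if the committee is allowed to change at random as $r$ grows. Let $(W_r)_{r\ge0}$ be the Markov chain with generator $-\kappa(r)L$, started from a uniform committee.

\begin{lemma}\label{lem:moving}
There is $r_0\in(0,1)$ such that $\Pr[V(r,W_r)\ge1\text{ for some }r\in r_0+\mathbb Z_{\ge0}]\lesssim\gamma$.
\end{lemma}

\begin{proof}
Let $P:=(1+\kappa L)^{-1}$, so that $1-P=\kappa LP$ and $P'=-\kappa'LP^2$. Put
\[
w:=u-Pf,\qquad z:=Pf+Pf'+(\kappa'/\kappa)P^2f .
\]
Lemma~\ref{lem:energy} gives $w'-\kappa Lw=\kappa Lz+\nu$. Since $\kappa\En(P\psi)\le\E\psi^2$ for every $\psi$, it also gives $\int\kappa(\En(w)+\En(z))\lesssim\gamma$. By averaging, choose $r_0$ such that the sum of $\E(Pf)^2$ over the grid $r_0+\mathbb Z_{\ge0}$ is at most $\|f\|_2^2$.

Fix $r_1>r_0$, and evaluate all functions along $(r,W_r)$. For $\psi\in\{w,z\}$, Dynkin's formula shows that
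\[
\mathcal M^\psi_r:=\psi(r)-\psi(r_0)-\int_{r_0}^r(\psi'-\kappa L\psi)
\]
is a martingale with second moment at most $2\int\kappa\En(\psi)$. The reversed chain has the same rates. Hence $\widehat{\mathcal M}_r:=z(r)-z(r_1)+\int_r^{r_1}(z'+\kappa Lz)$ is a martingale as $r$ decreases from $r_1$, with second moment at most $2\int\kappa\En(z)$. Since $\mathcal M^z_r+\widehat{\mathcal M}_{r_0}-\widehat{\mathcal M}_r=2\int_{r_0}^r\kappa Lz$, we get
\[
u(r)=\Bigl(u(r_0)+\int_{r_0}^r\nu\Bigr)+\Bigl(Pf(r)-Pf(r_0)+\mathcal M^w_r+\tfrac12\bigl(\mathcal M^z_r+\widehat{\mathcal M}_{r_0}-\widehat{\mathcal M}_r\bigr)\Bigr).
\]
Take the largest absolute value of each bracket over grid points in $[r_0,r_1]$. The first has mean $O(\gamma)$. By Doob's inequality and the choice of $r_0$, the second has second moment $O(\gamma)$. Apply Markov's inequality and let $r_1\to\infty$.
\end{proof}

When candidates are selected independently, a fixed set does at least as well as a changing one. Let $(\Omega_\theta)_{\theta\ge0}$ be the stationary process on subsets of $M$ in which each candidate's membership is resampled at rate $1$, with inclusion probability $k/m$. A family of sets is \emph{increasing} if it is closed under taking supersets.

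\begin{lemma}\label{lem:harris}
For increasing families $\mathcal G_1,\dots,\mathcal G_p$ and times $\theta_1\le\dots\le\theta_p$,
\[
\Pr[\Omega_{\theta_a}\in\mathcal G_a\text{ for all }a]\le\Pr[\Omega_0\in\mathcal G_1\cap\dots\cap\mathcal G_p].
\]
\end{lemma}

\begin{proof}
The transition operators $\mathcal T_\theta$ preserve increasing functions. Let $\partial_c$ denote the difference between including and excluding candidate $c$. For increasing $\psi_1,\psi_2$, with expectations over $\Omega_0$,
\[
\frac d{d\theta}\E[\psi_1\mathcal T_\theta\psi_2]=-\frac km\Bigl(1-\frac km\Bigr)\sum_{c\in M}\E[\partial_c\psi_1\cdot\partial_c\mathcal T_\theta\psi_2]\le0 .
\]
The left side of the lemma equals $\E[\mathbb I_{\mathcal G_1}\mathcal T_{\theta_2-\theta_1}(\mathbb I_{\mathcal G_2}\mathcal T_{\theta_3-\theta_2}(\cdots))]$. Deleting the first operator therefore cannot decrease it. This merges $\mathcal G_1$ and $\mathcal G_2$ into one increasing family, and we conclude by induction.
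\end{proof}

\begin{proposition}\label{prop:bin}
With probability at least $3/4$, we have $D_{\ell,j}(W)\lesssim B_\ell(j)$ for all $\ell$ and $j$.
\end{proposition}

\begin{proof}
Add $(Q-1)m$ dummy candidates whom nobody approves, and consider committees of size $Qk$. This leaves $\mu_\ell$ unchanged. As $Q\to\infty$, the hypergeometric tails converge to $B_\ell(j)>0$. Under the chain with generator $-L$, the set of elected real candidates is itself a Markov chain. A real candidate is swapped out for a dummy at a rate tending to $1-k/m$, and swapped in for a dummy at a rate tending to $k/m$. Swaps of two real candidates have rate tending to $0$. So this chain converges to $(\Omega_\theta)$.

Pass to a subsequence along which the partition of $\{0,\dots,m\}$ into classes is constant, and fix a class. For each relevant pair with $\ell\le m$, choose a point $r_{\ell,j}$ of the grid in Lemma~\ref{lem:moving} within distance $1$ of $\phi(\mu_\ell-j)$. By Lemmas~\ref{lem:dominate} and~\ref{lem:moving}, there is an absolute constant $C_1$ such that, for large $Q$, with probability $1-O(\gamma)$ all these pairs satisfy
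\begin{equation}\label{eq:good}
D^G_{\ell,j}(W_{r_{\ell,j}})\le C_1\lambda B_\ell(j).
\end{equation}
The committee $W_{r_{\ell,j}}$ is the state of the chain with generator $-L$ at time $\int_0^{r_{\ell,j}}\kappa\le k+1$. Along a further subsequence these times converge, so the same probability bound holds for $(\Omega_\theta)$ at the limiting times. Each inequality in \eqref{eq:good} defines an increasing family of subsets of $M$. By Lemma~\ref{lem:harris}, $\Omega_0$ lies in all of them with probability $1-O(\gamma)$.

Lemma~\ref{lem:hyper}(c) passes to the limit, so \eqref{eq:reduce} holds with $B$ in place of $H$. Let $\mathcal G$ be the increasing family of sets satisfying $D_{\ell,j}\le3C_1\lambda B_\ell(j)$ whenever $j<\mu_\ell$. Summing over the classes gives $\Pr[\Omega_0\notin\mathcal G]\lesssim1/\lambda$.

The probability that a uniform subset of a given size lies outside $\mathcal G$ is nonincreasing in that size, and $\Pr[|\Omega_0|\le k]\ge1/2$ by \eqref{eq:median}. Hence $\Pr[W\notin\mathcal G]\le2\Pr[\Omega_0\notin\mathcal G]$. Take $\lambda$ to be a large constant, and use \eqref{eq:median} for $j\ge\mu_\ell$.
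\end{proof}

Propositions~\ref{prop:log} and~\ref{prop:bin} together prove Theorem~\ref{thm:main}.

\section{Discussion}

A designer who insists on exact FVR-optimality must commit to one value of $t$. A designer who accepts a logarithmic factor need not choose at all. Since the guarantees are preserved under Pareto improvements, some Pareto-optimal committee also satisfies them.

The best factor that holds for all $s$ and $t$ lies between $3/2-o(1)$ and $O(\log k)$. We suspect that it is bounded, but we have proved this only in the range given in Corollary~\ref{cor:rule}. The logarithm enters only through Lemma~\ref{lem:static}. Our way around it needs independently selected candidates, which is why it produces the binomial tail. We have not optimized the constant $C$, and we do not know a deterministic polynomial-time rule with the same guarantees.

\appendix
\section{Omitted Proofs}\label{app}

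\subsection{Proof of Corollary~\ref{cor:rule}}

Let $R$ return any committee satisfying Theorem~\ref{thm:main}, with $C$ taken to be an integer. The inequalities can be checked in polynomial time, so repeated uniform sampling finds such a committee after at most two trials in expectation.

It remains to show that $B_\ell(j)\le2H_\ell(j)$ when $k\ell^2\le(m-k)(m-\ell)$. By \eqref{eq:median}, we may assume that $j<\mu_\ell$. The hypothesis forces $\ell\le m-k$. Let $\varrho(a):=h_\ell(a)/\Pr[\mathrm{Bin}(\ell,k/m)=a]$. If $a+1\le\mu_\ell$, then
\[
\frac{\varrho(a+1)}{\varrho(a)}=\frac{(k-a)(m-k)}{k(m-k-\ell+a+1)}\ge1 .
\]
Moreover,
\[
\varrho(0)=\prod_{a=0}^{\ell-1}\Bigl(1-\frac{ak}{(m-a)(m-k)}\Bigr)\ge1-\frac{k\ell^2}{2(m-\ell)(m-k)}\ge\frac12 .
\]
So $\varrho(a)\ge1/2$ for all $0\le a\le j$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:hyper}}

We first show that, in the setting of part (a),
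\begin{equation}\label{eq:decay}
h_{\ell'}(j')\le h_\ell(j)\exp\Bigl(\frac12-\int_y^{y'}\frac{z\,dz}{\sigma_\ell^2+2z}\Bigr).
\end{equation}
We may assume that $h_{\ell'}(j')>0$. Move from $(\ell,j)$ to $(\ell',j)$ and then to $(\ell',j')$ in unit steps. All pairs on this path are feasible. Consider one such pair $(l,a)$, with shortfall $z\ge0$. Then
\begin{align*}
1-\frac{h_{l+1}(a)}{h_l(a)}&=\frac{k-a}{m-l}\Bigl(1-\frac{a(m-k-l+a)}{(k-a)(l-a+1)}\Bigr)\ge\frac km\cdot\frac z{b_l(z)}\qquad(l<m),\\
1-\frac{h_l(a-1)}{h_l(a)}&=1-\frac{d_l(z)}{b_l(z+1)}\ge\frac z{b_l(z)},
\end{align*}
where the right sides are read as $0$ if $z=0$. The first line uses $k-a\ge k-\mu_l=k(m-l)/m$. These two steps raise the shortfall by $k/m$ and by $1$, respectively.

By \eqref{eq:ratebounds} and \eqref{eq:lip}, $b_l(z)\le\sigma_l^2+z\le\sigma_\ell^2+2z$. Hence $\ln(h_\ell(j)/h_{\ell'}(j'))$ is at least a left Riemann sum, of mesh at most $1$, for the integral in \eqref{eq:decay}. The integrand is nondecreasing with values in $[0,1/2]$, so the sum is at least the integral minus $1/2$. This proves \eqref{eq:decay}. Applying it to $(j-a,j'-a)$ for all $a\ge0$, and using monotonicity of the integrand, shows that \eqref{eq:decay} also holds with $H$ in place of $h$.

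By \eqref{eq:class}, $\sigma_\ell^2+2z\le6\omega(z)$, so the integrand is at least $\phi'(z)/6$. This gives (a). Comparing $H_\ell(j)$ with $H_\ell(\lfloor\mu_\ell\rfloor)\le1$ gives the upper bound in (b). In (c), the integral is at least
\[
\int_0^{4\tau}\frac{z\,dz}{\tau^2+2z}\ge\int_0^4\frac{x\,dx}{1+2x}=2-\frac{\ln9}4>\frac12+\ln2 .
\]

For the lower bound in (b), assume that $h_\ell(j)>0$. If $z=y+a$ is feasible and $0\le a\le\tau$, then \eqref{eq:rates}, \eqref{eq:ratebounds}, and \eqref{eq:class} give
\[
\frac{h_\ell(j-a-1)}{h_\ell(j-a)}\ge\frac{b_\ell(z)-z}{b_\ell(z)+2}\ge1-\frac{z+2}{\sigma_\ell^2+2}\ge1-\frac{C_0(\tau+y)}{\tau^2}.
\]
So for a small absolute constant $c>0$, induction gives $h_\ell(j-a)\ge h_\ell(j)/2$ for all integers $0\le a\le c\tau^2/(\tau+y)$. The number of these integers is at least $\max\{1,c\tau^2/(\tau+y)\}\gtrsim\Delta(y)$. \qed

\subsection{Proof of Lemma~\ref{lem:equation}}

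Throughout, $x=r-\phi(y)$ and $\omega=\omega(y)$. Call $y$ \emph{high} if $y\ge2\tau$ and \emph{low} otherwise. Let
\[
\eta_y:=\frac1{\rho(\phi(y))}+\frac\tau\omega .
\]

\paragraph{Step 1: Negligible terms.}
For $y\le-\tau$ we have $c_y=0$. For the other low $y$ we have $c_y\lesssim1/\tau$ and $\eta_y\asymp1$. For high $y$ we have $y\le\omega\le y^2$ and
\[
\rho(\phi(y))\asymp\phi(y)\asymp y^2/\omega,\qquad c_y\asymp y/\omega\le\phi(y+1)-\phi(y)\le1 .
\]
Consequently, for each voter, the sum of $c_y$ over the shortfalls with $\phi(y)$ in any given unit interval is $O(1)$. Since $\E v_{i,y}=1/(\lambda n)$, \eqref{eq:kernel} gives $\E V(r,\cdot)\lesssim\gamma$. For each voter we also have
\begin{equation}\label{eq:summable}
\sum_yc_y\eta_y^2\lesssim1+\sum_{y\text{ high}}\Bigl(\frac{\tau^2+y}{y^3}+\frac{\tau^2}{(\tau^2+y)^2}\Bigr)\lesssim1 .
\end{equation}

Call a function $N=\sum_{i,y}N_{i,y}(r)v_{i,y}$ \emph{negligible} if $|N_{i,y}(r)|\lesssim c_y\eta_y\br x^{-5}$. By Cauchy--Schwarz and \eqref{eq:kernel}, such a function satisfies
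\[
N^2\lesssim V\cdot\sum_{i,y}c_y\eta_y^2\br x^{-3}v_{i,y}.
\]
Since $V\le U^2$, \eqref{eq:summable} yields $\|N/U\|_2\lesssim\sqrt\gamma$.

Let $V_0:=\sum_{i,y}c_yg(x)v_{i,y}$. Since $|\rho'|\le2$ and $\pi(y)\le c_y\eta_y$, both $V-V_0$ and $V'-V_0'$ are negligible.

\paragraph{Step 2: The term $S$.}
Fix $i\in G$, and drop the subscript $|A_i|$ from $b$, $d$, and $\sigma$. By the last identity in \eqref{eq:rates},
\[
Lv_{i,y}=(b(y)+d(y))v_{i,y}-b(y)v_{i,y-1}-d(y)v_{i,y+1},
\]
where any term with an infeasible index has coefficient zero. Put $\Theta(y):=\pi(y)g(r-\phi(y))$. The coefficient of $v_{i,y}$ in $\kappa LV$ is then
\[
\Gamma_y:=(b(y)+d(y))\Theta(y)-b(y+1)\Theta(y+1)-d(y-1)\Theta(y-1),
\]
except that one term is absent at each end of the feasible range. We assign three kinds of terms to $S$. In each case, the $L^1(dr)$ norms of their coefficients sum to $O(1)$ per voter, which gives $\|S\|_1\lesssim\gamma$.

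First, we assign the corrections at the two ends. At the largest feasible $y$, we have $d(y)=0$ and $b(y)=y$, so $b(y+1)\pi(y+1)\le2$ by \eqref{eq:ratebounds}. At the smallest, $b(y)=0$ and $d(y)=|y|$, so $d(y-1)\pi(y-1)\le3$.

Second, we assign all of $\Gamma_y$ for low $y$. Since $d(y)=b(y)-y$,
\[
-\Gamma_y=\bigl((b\Theta)(y+1)-2(b\Theta)(y)+(b\Theta)(y-1)\bigr)+\bigl(y\Theta(y)-(y-1)\Theta(y-1)\bigr).
\]
Thus $\sum_{y\text{ low}}|\Gamma_y|$ is at most the sum of the total variations of $\frac d{dy}(b\Theta)$ and $y\Theta$ on $[-3\tau,3\tau]$. On this interval, $|b^{(p)}|\lesssim\tau^{2-p}$ and $|\phi^{(p)}|\lesssim\tau^{-p}$ for $p=0,1,2$. Also, $\pi\le1/\tau$, and both $|\pi'|$ and the total variation of $\pi'$ are $O(\tau^{-2})$. By the product rule, the two total variations are $O(g(r))$.

Third, for high $y$, define
\[
\beta_+:=\frac{b(y+1)}{y+1},\qquad\beta_-:=\frac{d(y-1)}{y-1},\qquad\delta_\pm:=|\phi(y\pm1)-\phi(y)|.
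\]
By \eqref{eq:rates}, $b(y)/y=1+d(y)/y$ is the sum of $\sigma^2/y$ and an affine function. Therefore
\[
\Gamma_y=-\sum_\pm\beta_\pm\bigl(g(x\mp\delta_\pm)-g(x)\bigr)-\frac{2\sigma^2}{y(y^2-1)}\,g(x).
\]
We assign the last term to $S$, noting that $\sum_{y\text{ high}}\tau^2/y^3\lesssim1$.

By Taylor's formula, what remains of $\Gamma_y$ is the derivative in $r$ of
\[
J_{i,y}(r):=(\beta_+\delta_+-\beta_-\delta_-)\,g(x)-\sum_\pm\beta_\pm\delta_\pm^2\int_0^1(1-\xi)\,g'(x\mp\xi\delta_\pm)\,d\xi .
\]
So \eqref{eq:pde} holds with $F:=\sum_{i}\sum_{y\text{ high}}J_{i,y}v_{i,y}-V$. The stated regularity and decay follow from this formula.

\paragraph{Step 3: Common coefficients for the class.}
Let $y$ be high and feasible. Then $y\le k<m$ and $0\le d(y)\le b(y)\le6\omega$. Using \eqref{eq:rates} and $0\le\phi''\le1/\omega$, we find
\[
\beta_+=\frac{b(y)}y+O\Bigl(\frac\omega{y^2}\Bigr),\quad
\beta_-=\frac{d(y)}y+O\Bigl(\frac\omega{y^2}\Bigr),\quad
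\delta_\pm=\frac y\omega+O\Bigl(\frac1\omega\Bigr),\quad c_y=\frac y\omega+\frac1{\eps y}.
\]
Now $1/y\le c_y\eta_y$ and $\tau/\omega\le\eta_y$. Together with \eqref{eq:class}, this gives
\begin{equation}\label{eq:coeff}
\begin{aligned}
\beta_+\delta_+-\beta_-\delta_-&=c_y(1+O(\eta_y)),&\qquad \delta_\pm&=y/\omega+O(\eta_y),\\
\beta_+\delta_+^2&=c_y\bigl(b_{\ell_q}(y)/\omega+O(\eta_y)\bigr),&
\beta_-\delta_-^2&=c_y\bigl(d_{\ell_q}(y)/\omega+O(\eta_y)\bigr).
\end{aligned}
\end{equation}
The main terms no longer depend on the voter.

For $r\in\mathbb R$, let $y_r\in[0,k]$ minimize $|\phi(y_r)-r|$. Let $\delta(r)$, $a_+(r)$, and $a_-(r)$ be the values at $y_r$ of $y/\omega$, $b_{\ell_q}/\omega$, and $d_{\ell_q}/\omega$, respectively. On $[0,k]$, these three ratios are bounded by an absolute constant and have $y$-derivatives $O(1/\omega)$. Since $\phi'=y/\omega$ and $\phi(y)\le y$, the functions $\delta$ and $a_\pm$ have $r$-derivatives $O(1/r)$ for $r>0$. For high $y$, their values at $r$ and at $\phi(y)$ therefore differ by $O(|x|/\phi(y))=O(\eta_y|x|)$. Here we use the derivative bound if $|x|\le\phi(y)/2$, and boundedness otherwise.

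Define
\[
(\mathcal Q\Phi)(r):=\sum_\pm a_\pm(r)\int_0^1(1-\xi)\,\Phi(r\mp\xi\delta(r))\,d\xi .
\]
In the formulas for $J_{i,y}$ and $J_{i,y}'$, replace $\beta_+\delta_+-\beta_-\delta_-$ by $c_y$, the factors $\beta_\pm\delta_\pm^2$ by $c_ya_\pm(r)$, and the shifts $\delta_\pm$ by $\delta(r)$. The first three derivatives of $g$ are $O(\br x^{-6})$, so by \eqref{eq:coeff} the resulting error is $O(c_y\eta_y\br x^{-5})$. The contributions of low $y$ to $V_0^{(p)}$ and $\mathcal QV_0^{(p+1)}$ are negligible as well, since $\eta_y\asymp1$ whenever $y$ is low and $c_y\neq0$. With Step 1, we conclude that
\[
F^{(p)}=-\mathcal Q\bigl(V_0^{(p+1)}\bigr)+\text{a negligible function}\qquad(p=0,1).
\]

\paragraph{Step 4: The bounds on $F$.}
For each $W$, the function $V_0$ is a finite linear combination of translates of $g$. Since $|a_\pm|\le C_0$ and $0\le\delta\le1$, inequalities \eqref{eq:bernstein} and \eqref{eq:slow} give
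\[
\frac{|\mathcal Q(V_0^{(p+1)})(r)|}{U(r)}\le C_0\eps^p\int_{\mathbb R}\frac{\eps}{(1+\eps|z|)^2}\cdot\frac{|V_0'(r-z)|}{U(r-z)}\,dz .
\]
By Young's convolution inequality, the $L^2$ norm of the left side is at most $C_0\eps^p\|V_0'/U\|_2$. Finally, $\|V_0'/U\|_2\le\|u'\|_2+O(\sqrt\gamma)$ because $V'-V_0'$ is negligible. This proves both bounds on $F$. \qed

\end{document}
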